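# A short proof of concentration at the standard deviation scale in rotationally invariant first passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Basu, Sidoravicius and Sly states that in planar rotationally invariant first passage percolation, under a list of axioms, the passage time has stretched exponential tails on the scale of its own standard deviation. We give a short, self-contained proof that uses fewer axioms and gives a larger exponent. The main new step is a cavity argument, which replaces their block Newman–Piza construction. Their theorems on non-random and transversal fluctuations follow as corollaries.

## 1. Introduction

### Setting

We work in the framework of [4]. Let $\omega$ be a random field on $\mathbb R^2$, such as white noise or a marked Poisson process, whose law is invariant under isometries and whose restrictions to disjoint sets are independent. It assigns a passage time $X_\gamma\in[0,\infty]$ to each continuous path, infinite if the path is not admissible. Let $X(u,v)$ be the infimum over paths from $u$ to $v$. For real $n\ge1$ put $X_n=X(0,ne_1)$ and $\sigma_n=\sqrt{\operatorname{Var}X_n}$.

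The field $\omega^\Lambda$ is obtained by keeping $\omega$ on $\Lambda$ and resampling it independently elsewhere. Its passage times are written $X^\Lambda$. As in [4], boundary lines carry no noise and suprema of passage times are taken to be measurable.

We assume the following, for constants $D_0,\kappa,n_0>0$ and with $\tau(x)=\exp(1-D_0x^\kappa)$.

* **(A1)** Passage times are equivariant under isometries. The function $X$ is symmetric and satisfies the triangle inequality. Each $X(u,v)$ is attained by a measurably chosen geodesic $\gamma_{uv}$.
* **(A2)** The limit $\mu=\lim \mathbb EX_n/n$ lies in $(0,\infty)$. For $n\ge1$, $\mathbb P(|X_n-\mathbb EX_n|>x\sqrt n)\le\tau(x)$. For $n\ge n_0$, $0\le\mathbb EX_n-\mu n\le \sqrt n\log^2n$.
* **(A3)** $\mathbb P(\sup_{|u|,|v|\le3}X(u,v)>x)\le\tau(x)$.
* **(A4)** For $n\ge n_0$, outside an event of probability $\tau(x)$, the following holds for all $|u|,|v|\le n$, all $k\ge2$, and all successive points $u=z_0,\dots,z_k=v$ of $\gamma_{uv}$:
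$$\textstyle\sum_i X(z_{i-1},z_i)\le X(u,v)+xk\log^{1/\kappa}n.$$
* **(A5)** $\sigma_n^2\ge n^{1/6}$ for $n\ge n_0$, and $\inf_{n\ge1}\sigma_n>0$.
* **(A6)** For $n\ge n_0$ and $\Lambda=[0,n]\times\mathbb R$, outside an event of probability $\tau(x)$, we have $|X(u,v)-X^\Lambda(u,v)|\le x\log^{1/\kappa}n$ for all $u\in\{0\}\times[0,n]$ and $v\in\{n\}\times[0,n]$.
* **(A7)** Let $\Lambda$ be a rectangle with longer side $n\ge n_0$. Each of the following has probability at least $1-n^{-10}$:
  * $X_\gamma=X_\gamma^\Lambda$ for all paths at distance more than $\log^2n$ from $\Lambda^c$;
  * $X_\gamma=X_\gamma^{\Lambda^c}$ for all paths at distance more than $\log^2n$ from $\Lambda$.

These are the assumptions of [4, §1.2], without Assumption 10 (local transversal fluctuations) and without the second halves of Assumptions 7 and 8. As in [4], they are hypotheses. We do not verify them here for particular models.

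**Theorem 1.** *Assume (A1)–(A7) and let $\theta=\min(1,\kappa/2)$. There is $c>0$ such that for all $n\ge1$ and $x>0$,*
$$\mathbb P\big(|X_n-\mathbb EX_n|>x\sigma_n\big)\le2e^{-cx^\theta}.$$

Let $W_n$ be the maximal distance of $\gamma_{0,ne_1}$ from the horizontal axis.

**Corollary 2.** *Under the same assumptions:*

1. *$c\sigma_n\le\mathbb EX_n-\mu n\le C\sigma_n$ for all $n\ge1$.*
2. *$\mathbb P(W_n>t\sqrt{n\sigma_n})\le Ce^{-ct^{\theta/20}}$ for all $n\ge 1$ and $t>0$.*
3. *$\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb P(W_n\le\delta\sqrt{n\sigma_n})=0$.*

### Previous results

On the lattice, concentration is known on the scale $\sqrt n$ (Kesten [9]) and on the scale $\sqrt{n/\log n}$ (Damron, Hanson and Sosoe [8]). Concentration on the true fluctuation scale appears as a hypothesis in the work of Chatterjee [6] and Alexander [2].

Theorem 1 is the main theorem of Basu, Sidoravicius and Sly [4], where the exponent is $\min(1,\kappa^2)/10^4$. Corollary 2 contains their Theorems 2 and 3. To our knowledge theirs is the only previous proof. It occupies Sections 3–10, 12 and 13 of [4].

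The sequel [5] gives $\sigma_n^2\le n^{1-\varepsilon}$ for Riemannian models. Armstrong and Bou-Rabee [3] found a much simpler proof of that bound, with exponential concentration on the scale $n^{(1-\varepsilon)/2}$, in every dimension. Their method avoids lower bounds on the variance and does not give concentration on the scale $\sigma_n$. They also report that their attempt to formalise [4, 5] found points needing correction and did not produce a corrected proof. We use no result from any of these papers.

### What is new

We keep the outline of [4]. We take a regularised envelope of the tail scale, find fast crossings near the lengths where it is almost attained, and show that fast crossings force it to grow. The contribution is a short proof of the last two steps.

* **Growth (Section 6).** We plant fast horizontal tracks. To measure their benefit, we delete some columns, optimise, and reinsert the columns. The place where a track is needed is then independent of the columns around it. This is in the spirit of the cavity method for spin glasses [1]. It replaces the local transversal fluctuation estimates, trapping events and multiscale percolation of [4, §§8, 10, 12]. It ends with a covariance bound of the type used by Wehr and Aizenman [11] and by Newman and Piza [10].
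* **Fast crossings (Section 5).** One entropy inequality replaces the thin-rectangle and nested-grid arguments of [4, §9].
* **Centring at $\mu n$.** With this centring we need no separate bound on the non-random fluctuations. The proof also needs no sublinear growth estimate and no induction over record points.

The preliminary tools are adapted from earlier work and are proved in full below. Independent columns and the improvement of tails by concatenation come from [4]. Similar chaining arguments appear in [2, 3, 4], and [3] uses an interpolation like that of Corollary 8. Lemma 9(b) is a directed greedy lattice animal bound [7], with versions in [3, 4].

## 2. Scales and columns

Divide all passage times by $\mu$, so that $\mu=1$. This changes only constants. The constants $C,c>0$ depend only on the model unless stated otherwise. Put
$$Y(u,v)=X(u,v)-|u-v|,\qquad Y_r=X_r-r.$$
Then $Y(u,v)$ has the law of $Y_{|u-v|}$, and $\mathbb EY_r\ge0$ by subadditivity. We write $a^\pm=\max(\pm a,0)$ for a real number $a$.

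Let $\|U\|=\inf\{s>0:\mathbb E\exp(|U/s|^\theta)\le2\}$. We use the standard bounds
$$\|U\|_p\le C_p\|U\|,\qquad \|U+V\|\le C(\|U\|+\|V\|),\qquad \mathbb P(|U|>x\|U\|)\le2e^{-x^\theta}.$$
By integration and Jensen's inequality, for $A\ge1$,
$$\mathbb P(|U|>x)\le Ae^{-cx^\theta}\ \text{ for all }x\quad\Longrightarrow\quad\|U\|\le C\log^{1/\theta}(2A).\tag{1}$$

**It suffices to prove $\|Y_n\|\le C\sigma_n$ for large $n$.** Indeed, (A2), (A3) and (A5) give
$$cr^{1/12}\le\|Y_r\|\le Cr^{3/5}\qquad(r\ge1),\tag{2}$$
and (2) and (A5) cover bounded $n$.

Set $\alpha=1/20$ and define
$$b(R)=\sup_{1\le r\le R}r^{-\alpha}\|Y_r\|,\qquad q_m=m^\alpha b(10m),\qquad w_m=\sqrt{mq_m}.$$
The function $b$ increases to infinity, and
$$\|Y_r\|\le(r/m)^\alpha q_m\quad(1\le r\le10m),\qquad cm^{1/12}\le q_m\le Cm^{3/5}.\tag{3}$$

Throughout, $m$ is large, $q=q_m$ and $w=w_m$. Note that $m/w\to\infty$. The notation $o(1)$ refers to $m\to\infty$ with all other parameters fixed.

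### Microscopic errors

For $1\le i\le m^2$, *column $i$* is $\Lambda_i=[(i-1)m,im]\times\mathbb R$. The fields $\omega_i=\omega^{\Lambda_i}$, resampled independently, are independent copies of $\omega$ on the whole plane. Write $X^{(i)}$ and $Y^{(i)}$ for the quantities computed in $\omega_i$.

**Lemma 3.** *There is a random variable $\Gamma\ge1$ with $\|\Gamma\|\le C\log^{1/\theta}m$ such that for all $|u|,|v|\le m^4$:*

* *(a) $|Y(u,v)|\le\Gamma+|u-v|/20$.*
* *(b) $\sum_iX(z_{i-1},z_i)\le X(u,v)+k\Gamma$ for successive points $u=z_0,\dots,z_k=v$ of $\gamma_{uv}$.*
* *(c) $|X^{(i)}(u,v)-X(u,v)|\le\Gamma$ if $u,v$ lie on opposite sides of column $i$ and their heights differ by at most $m/2$.*

*Proof.* We have $\mathbb EY_r\le C+r/40$ and $x+r/40\ge c\sqrt{xr}$. So (A2) gives
$$\mathbb P(|Y_r|>C+x+r/20)\le\exp(1-cx^{\kappa/2}).$$
Apply this to pairs of integer points, and use (A3) to pass to arbitrary points. In (A4) and (A6), an error of size $x$ has probability at most $\exp(1-D_0x^\kappa/\log n)\le en\exp(-cx^{\kappa/2})$. Union bounds over polynomially many events give $\mathbb P(\Gamma>x)\le Cm^Ce^{-cx^\theta}$. Apply (1). ∎

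### Chaining

For $1\le t\le m/w$, let $R_t=[-m,2m]\times[-tw,tw]$. Let $P_t$ be the set of pairs $u,v\in R_t$ with $(v-u)\cdot e_1\ge m/2$, and let
$$Z_t=\sup_{(u,v)\in P_t}|Y(u,v)|/q.$$
Round both coordinates of $u$ down to the grid $2^{-k}(m\mathbb Z\times w\mathbb Z)$ to get $[u]_k$. Put $u_k^\pm=[u]_k\pm2^{1-k}me_1$.

**Lemma 4.** *(a) There is $\zeta_t\ge0$ with $\mathbb P(\zeta_t>x)\le Cte^{-cx^\theta}$ such that, for all $(u,v)\in P_t$ and integers $5\le k\le\log_2m$,*
$$Y(u_k^-,v_k^+)-\delta_{k,t}\,q\le Y(u,v)\le Y(u_k^+,v_k^-)+\delta_{k,t}\,q,$$
*where $\delta_{k,t}=2^{-k\alpha/2}\zeta_t+C2^{-k}t^2$.*

*(b) $\mathbb P(Z_t>x)\le Ct^{10}e^{-cx^\theta}$.*

*Proof.* The function $F(u,v)=X(u,v)-(v-u)\cdot e_1$ satisfies the triangle inequality. Let $k_*=\lfloor\log_2m\rfloor$. For $5\le j<k_*$, the *edges of level $j$* are the pairs $(u_{j+1}^+,u_j^+)$ and $(u_j^-,u_{j+1}^-)$ with $u\in R_t$. There are at most $Ct4^j$ of them.

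Each edge of level $j$ advances horizontally by between $2^{-j-1}m$ and $3\cdot2^{-j-1}m$, and moves vertically by at most $2^{-j-1}w$. On it, therefore, $F\le Y+2^{-j}q$ and $\|Y\|\le2\cdot2^{-j\alpha}q$.

Let $\zeta\ge1$ be minimal such that $\Gamma\le m^{-\alpha/2}\zeta q$ and such that $Y\le2^{-j\alpha/2}\zeta q$ on all edges of every level $j$. For $x\ge1$,
$$\mathbb P(\zeta>x)\le 2e^{-x^\theta}+Ct\sum_j4^j\exp\big(-(2^{j\alpha/2}x/2)^\theta\big)\le Cte^{-cx^\theta}.$$
The points $u_{k_*}^\pm$ are within distance $7$ of $u$, so joining them to $u$ costs at most $C\Gamma$. Summing along edges gives
$$F(u,u_k^+),\ F(u_k^-,u)\le C2^{-k\alpha/2}\zeta q\qquad(u\in R_t).$$
The triangle inequality now gives (a) with $F$ in place of $Y$ and $\zeta_t=2C\zeta$.

For a pair with displacement $(a,h)$ we have $F-Y=\sqrt{a^2+h^2}-a$. On the region $a\ge m/4$, $|h|\le3tw$, the two partial derivatives of this function are $O(t^2w^2/m^2)$ and $O(tw/m)$. Passing from $(u,v)$ to either grid pair therefore changes $F-Y$ by at most $C2^{-k}t^2q$. This proves (a).

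For (b), choose $k$ with $32t^2\le2^k<64t^2$. This is allowed because $t^2\le m/q$. There are at most $Ct^216^k\le Ct^{10}$ grid pairs, each with length in $[m/4,10m]$. Use (a), (3) and a union bound. ∎

**Lemma 5.** *Let $1\le t\le m/w$. Outside an event of probability $Ce^{-ct^\theta}$, every geodesic $\gamma_{uv}$ from $\{0\}\times[-tw/4,tw/4]$ to $\{m\}\times[-tw/4,tw/4]$ stays in $[-m/2,3m/2]\times[-tw,tw]$. The same holds after a vertical translation by at most $m$.*

*Proof.* Suppose $\gamma_{uv}$ meets the boundary of the box at $z$. Then $X(u,z)+X(z,v)\le X(u,v)+2\Gamma$.

If $z$ is on a vertical side, then $|u-z|+|z-v|\ge2m$, while $|u-v|\le1.2m$. Lemma 3(a) gives $\Gamma\ge m/10\ge t^2q/10$.

If $z$ is on a horizontal side, put $a=-me_1$ and $a'=2me_1$. Then
$$X(a,z)+X(z,a')\le X(a,u)+X(u,v)+X(v,a')+2\Gamma.$$
All five pairs belong to $P_t$. The Euclidean lengths total at least $3m+t^2q/2$ on the left and at most $3m+t^2q/4$ on the right. Hence $5Z_t+2\Gamma/q\ge t^2/4$.

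Lemmas 3 and 4(b) bound the probability of both cases. The proof for translates is the same. ∎

### Column arrays

From now on we measure heights in units of $w$ and costs in units of $q$. Define
$$g_i(y,y')=q^{-1}\,Y^{(i)}\big(((i-1)m,yw),(im,y'w)\big)\quad\text{if }|y-y'|\le \frac m{2w},$$
and $g_i(y,y')=0$ otherwise. The arrays $g_i$ are i.i.d., and their law is invariant under shifting both arguments by the same amount. Write $g=g_1$. For every $t\ge1$,
$$\mathbb P\Big(\sup_{|y|,|y'|\le t}|g(y,y')|>x\Big)\le Ct^{11}e^{-cx^\theta}.\tag{4}$$
This is Lemma 4(b), applied to $O(t)$ translates of $R_{m/w}$ when $t>m/w$.

The Euclidean cost of a step of height $s$ is $d(s)=(\sqrt{m^2+s^2w^2}-m)/q$. It satisfies
$$\tfrac13\min(s^2,|s|m/w)\le d(s)\le\tfrac12s^2,\qquad |s|\le\rho+3d(s)/\rho\quad(0<\rho\le1).\tag{5}$$
Given heights $y_0,y_1,\dots$, abbreviate $\bar g_i=g_i(y_{i-1},y_i)$ and $\bar d_i=d(y_i-y_{i-1})$.

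**Lemma 6.** *For each integer $1\le T\le m^2$ there are bounded random heights $y_0=0,y_1,\dots,y_T$ with*
$$\sum_{i=1}^T\big(\bar g_i+\tfrac12\bar d_i\big)\le\frac{Y_{Tm}+3T\Gamma}{q}.$$

*Proof.* Suppose first that the geodesic from $0$ to $Tme_1$ stays in the disc of radius $m^4$. For $i<T$, let $z_i=(im,y_iw)$ be its first point with abscissa $im$. Let $z_T=Tme_1$ and $y_T=0$. We claim that
$$X(z_{i-1},z_i)-m\ge q(\bar g_i+\bar d_i/2)-\Gamma.$$
If $|y_i-y_{i-1}|\le m/(2w)$, this follows from Lemma 3(c). Otherwise $\bar g_i=0$ and $q\bar d_i\ge|z_i-z_{i-1}|/10$, so it follows from Lemma 3(a). Sum over $i$ and use Lemma 3(b).

If the geodesic reaches a point $z$ with $|z|=m^4$, then $X(0,z)\le X_{Tm}+2\Gamma$, and Lemma 3(a) forces $\Gamma\ge2m$. The choice $y_i\equiv0$ then works, because $qg_i(0,0)\le2\Gamma+m/20$ and $Y_{Tm}\ge-Tm$. ∎

## 3. Tails

**Proposition 7.** *There is $c_1>0$ such that, for each integer $K\ge1$ and all large $m$,*
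$$\mathbb E\exp\big(c_1|Y_{Km}/q_m|^\theta\big)\le C_K.$$
*The constant $c_1$ does not depend on $K$.*

*Proof.* Let
$$\xi_i=\sup_{y,y'}\Big\{|g_i(y,y')|-\frac{\max(|y|,|y'|)}{6K}\Big\}.$$
These variables are independent and nonnegative. By (4),
$$\mathbb P(\xi_i>x)\le\sum_{t\ge1}Ct^{11}\exp\Big(-c\big(x+\tfrac{t-1}{6K}\big)^\theta\Big)\le C_Ke^{-cx^\theta/2},$$
with $c$ independent of $K$. Moreover,
$$|Y_{Km}|/q\le\xi_1+\dots+\xi_K+K+3K\Gamma/q.$$
For $Y_{Km}$, this follows from the triangle inequality along the axis and Lemma 3(c). For $-Y_{Km}$, it follows from Lemma 6, since $\sum\bar d_i\ge(\max|y_i|-K)/3$ by (5).

Now use the subadditivity of $x\mapsto x^\theta$. Separate the factor containing $\Gamma$ by Cauchy–Schwarz, and use the independence of the $\xi_i$ and $\|\Gamma\|=o(q)$. ∎

Call $n$ a *peak* if $\|Y_n\|\ge\frac12n^\alpha b(n)$.

**Corollary 8.** *We have $b(2R)\le Cb(R)$ and $q_{2R}\le Cq_R$ for all $R\ge 1$. Every large peak $n$ satisfies $\mathbb EY_n^+\ge cq_n$.*

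*Proof.* Taking $K=20$ gives $\|Y_r\|\le Cq_{r/20}\le Cr^\alpha b(r/2)$ for large $r$. This proves the doubling bounds.

Let $n$ be a peak and put $U=|Y_n|/\|Y_n\|$. For $K\ge10$ we have $q_{n/K}\le2K^{-\alpha}\|Y_n\|$. Proposition 7 with a large fixed $K$ therefore gives $\mathbb Ee^{3U^\theta}\le C$. On the other hand, $\mathbb Ee^{2U^\theta}>2$ by the definition of $\|\cdot\|$. By uniform integrability, $U$ cannot tend to zero in probability along a sequence of peaks. Hence $\mathbb EU\ge c$.

Finally, $\mathbb EY_n^+\ge\frac12\mathbb E|Y_n|$ because $\mathbb EY_n\ge0$, and $\|Y_n\|\ge cq_n$ by doubling. ∎

## 4. Sums along a random path

For random variables $a_1,\dots,a_T$, write $\langle a_i\rangle=T^{-1}\mathbb E\sum_{i=1}^Ta_i$.

**Lemma 9.** *Let $\xi_1,\dots,\xi_T$ be independent copies of a random function $\xi$ on $\mathbb R$. Let $y_0=0,y_1,\dots,y_T$ be bounded random numbers, which may depend on the $\xi_i$ in any way. Put $V=\langle|y_i-y_{i-1}|\rangle$.*

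*(a) If $\xi$ is bounded, then for all $h>0$ and $\lambda\ge1$,*
$$\langle\xi_i(y_{i-1})\rangle\le\sup_z\log\mathbb E\exp\Big(\sup_{|y-z|\le h}\xi(y)\Big)+4e^{-\lambda}+\frac{\lambda V}h.$$

*(b) If $\xi\ge0$, then*
$$\langle\xi_i(y_{i-1})\rangle\le C(1+V)\sup_z\Big\|\sup_{|y-z|\le1}\xi(y)\Big\|_4.$$

*Proof.* (a) Interpolate $(y_i)$ linearly. Let $k_ih$ be the last multiple of $h$ visited up to time $i$. Then $k_0=0$, $|y_i-k_ih|\le h$, and $h\sum|k_i-k_{i-1}|\le\sum|y_i-y_{i-1}|$. Consequently
$$\sum_i\Big(\xi_i(y_{i-1})-\frac\lambda h|y_i-y_{i-1}|\Big)\le\log\sum_{(l_i)}\prod_i\exp\Big(\sup_{|y-l_{i-1}h|\le h}\xi_i(y)-\lambda|l_i-l_{i-1}|\Big),$$
where the sum is over integer sequences with $l_0=0$. Take expectations. Use Jensen's inequality, independence, and $\sum_{l\in\mathbb Z}e^{-\lambda|l|}\le1+4e^{-\lambda}$.

(b) Normalise the supremum of the $L^4$ norms to be $1$. For an integer $s\ge0$, the probability that $\xi$ exceeds $2^s$ somewhere in a given interval of radius $4^s$ is at most $4^s16^{-s}$. Apply (a) to $\mathbf 1\{\xi>2^s\}$ with $h=4^s$ and $\lambda=2s+1$. This gives
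$$\langle\mathbf 1\{\xi_i(y_{i-1})>2^s\}\rangle\le4^{-s}\big(4+(2s+1)V\big).$$
Sum over $s$, using $\xi\le1+\sum_{s\ge0}2^{s+1}\mathbf 1\{\xi>2^s\}$. ∎

## 5. Fast crossings near a peak

Call a length $m$ *$\varepsilon$-fast* if $\mathbb EY_m^-\ge\varepsilon q_m$.

**Proposition 10.** *There is $\varepsilon>0$ such that, for every large peak $n$, the interval $[n/2,2n]$ contains an $\varepsilon$-fast length.*

Without fast crossings, a long geodesic can afford neither slow crossings nor vertical movement. But a path that barely moves cannot avoid the slow crossings. The proof makes this precise.

*Proof.* Suppose not. By doubling, there is a sequence of peaks $n\to\infty$ along which
$$\sup_{n/2\le r\le2n}\mathbb EY_r^-/q_n\to0.\tag{6}$$
Fix an integer $k\ge5$, put $h=2^{-k}$, and use columns of width $m=n/(1+4h)$. Then $cq_n\le q\le q_n$.

*Step 1: negative costs are negligible.* Let $N_t=\sup_{|y|,|y'|\le t}g(y,y')^-$. Apply Lemma 4(a) in $\omega_1$ at a fixed level $j$. It bounds $N_t$ by $\delta_{j,t}$ plus a bounded number of terms whose means tend to zero by (6). Since $j$ is arbitrary, $\mathbb EN_t\to0$ for each fixed $t$. By (4), also $\|N_t\|_4\to0$.

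Put
$$\xi_i(y)=\sup_{y'}\big(g_i(y,y')^--\tfrac14d(y'-y)\big)^+.$$
By (5),
$$\sup_{|y|\le1}\xi_1(y)\le\sum_{t\ge1}\big(N_t-(t-3)^+/12\big)^+.$$
Each summand tends to zero in $L^4$. By (4), its $L^4$ norm is at most $Ct^{-2}$, uniformly in $m$. Hence $\|\sup_{|y|\le1}\xi_1(y)\|_4\to0$.

*Step 2: a long geodesic is cheap and flat.* Take the heights of Lemma 6 with $T=\lfloor m^2\rfloor$. By (2), $\mathbb EY_{Tm}\le Cm^{9/5}=o(T)$. So $\langle\bar g_i+\bar d_i/2\rangle\le o(1)$. Lemma 9(b), Step 1 and (5) now give
$$\langle\bar g_i^++\bar d_i/4\rangle\le o(1)+\langle\xi_i(y_{i-1})\rangle\le o(1)\big(1+\langle\bar d_i\rangle\big).$$
Thus $\langle\bar g_i^+\rangle\to0$ and $\langle\bar d_i\rangle\to0$. By (5) with arbitrarily small $\rho$, also $V\to0$.

*Step 3: typical crossings are cheap.* Let
$$\psi_i(y)=\min\Big(1,\inf_{|y'-y|\le h/5}g_i(y,y')^+\Big),\qquad\Psi=\inf_{|y-h/2|\le h/5}\psi_1(y).$$
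We have $\psi_i(y_{i-1})\le\bar g_i^++5|y_i-y_{i-1}|/h$, so $\langle\psi_i(y_{i-1})\rangle\to0$. Apply Lemma 9(a) to $-\psi_i$ with radius $h/5$. By stationarity,
$$\log\mathbb Ee^{-\Psi}\ge-4e^{-\lambda}-o(1)\qquad\text{for every }\lambda\ge1.$$
Therefore $\Psi\to0$ in probability.

All heights occurring in $\Psi$ lie in $[0,h)$. For all the corresponding pairs, the outer grid points in Lemma 4(a) are the same: $u_k^-=-2hme_1$ and $v_k^+=(1+2h)me_1$. These two points are at distance $n$. So a copy $Y'$ of $Y_n$ satisfies
$$\min\big(1,(Y'/q-\delta_{k,1})^+\big)\le\Psi.$$
Since $Y'/q$ is bounded in $L^2$, it follows that
$$\limsup\mathbb EY_n^+/q_n\le\limsup\mathbb E\delta_{k,1}\le C2^{-k\alpha/2}.$$
For large $k$ this contradicts Corollary 8. ∎

## 6. Fast crossings force growth

**Proposition 11.** *For every $\varepsilon>0$ there is an integer $M$ such that $b(10Mm)>2b(10m)$ for all large $\varepsilon$-fast $m$.*

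*Proof.* We choose integers $B,J,L,M$ in this order, and then take $m$ large. In this proof, constants may depend on $\varepsilon$ and $B$, but not on $J$, $L$ or $M$. Suppose that $m$ is $\varepsilon$-fast and $b(10Mm)\le2b(10m)$. Then
$$q_{km}\le2M^{1/20}q\qquad(1\le k\le M).\tag{7}$$

*Step 1: fast blocks.* Let $\Lambda=[-m,2m]\times[-Bw/2,Bw/2]$. Apply Lemma 5 with $t=B/4$ in both $\omega$ and $\omega^\Lambda$, and then apply (A7). This shows that $X_m=X_m^\Lambda$ outside an event of probability $Ce^{-cB^\theta}+o(1)$, where here $C,c$ depend only on the model.

Let $\phi=\mathbb E[Y_m/q\mid\omega|_\Lambda]$. By Jensen's inequality and Cauchy–Schwarz, we can fix $B$ so that for large $m$,
$$\mathbb E|Y_m/q-\phi|\le\mathbb E|X_m-X_m^\Lambda|/q\le\varepsilon/4.\tag{8}$$
The event $G=\{\phi<0\}$ depends only on $\omega|_\Lambda$, and $\mathbb E[\mathbf 1_GY_m/q]=-\mathbb E\phi^-\le-\varepsilon/2$. Hence
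$$p:=\mathbb P(G)\ge c,\qquad\mathbb E[Y_m/q\mid G]\le-\varepsilon/2.$$

For $j\in B\mathbb Z$, *block $(i,j)$* is the restriction of $\omega_i$ to $\Lambda+((i-1)m,jw)$. Let $G_{ij}$ be the corresponding translate of $G$. Distinct blocks are independent, since they belong to different fields or to disjoint regions.

Let $g_i^j$ be the array obtained from $g_i$ by replacing block $(i,j)$ with an independent sample conditioned on $G_{ij}$. It has the law of $g_i$ given $G_{ij}$, so
$$\mathbb Eg_i^j(j,j)\le-\varepsilon/2.\tag{9}$$

*Step 2: a discrete minimisation.* Put $H=M^{3/5}$. From now on, $j$ ranges over $B\mathbb Z\cap[-H,H]$. Define
$$S_k=\min\Big\{\sum_{i=1}^k(\bar g_i+\bar d_i):\ y_0=y_k=0,\ y_i\in[-H,H]\cap\lceil w\rceil^{-1}\mathbb Z\Big\}.$$
We claim that
$$\|S_k\|_2\le CM^{1/20}\qquad(1\le k\le M).\tag{10}$$

The triangle inequality and Lemma 3(c) give $qS_k\ge Y_{km}-k\Gamma$. If the geodesic from $0$ to $kme_1$ stays within distance $Hw$ of the axis, then rounding its crossing points and using Lemma 3 gives $qS_k\le Y_{km}+Ck\Gamma$.

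By (7), $Hw/w_{km}\ge M^{3/40}/2$. So by Lemma 5 at scale $km$, the geodesic leaves this strip with probability at most $C\exp(-cM^{3\theta/40})$. On that event use $S_k\le\sum_ig_i(0,0)$, whose $L^4$ norm is at most $CM$. Together with (7), this proves (10).

We can now choose an integer $k\in[M/2,M]$ such that
$$\mathbb ES_{k-L-2}\le\mathbb ES_k+1.\tag{11}$$
Otherwise, descending from $M$ in steps of $L+2$ would raise the mean by at least $\lfloor M/(2L+4)\rfloor$. This contradicts (10) when $M$ is large. Write $S=S_k$, and let $(y_i)$ be a minimiser.

*Step 3: the total loss from replacing blocks.* Let
$$\Delta_i(y,y')=\sum_j\big(g_i^j(y,y')-g_i(y,y')\big)^+.$$
We claim that, for a constant $C_0$,
$$\mathbb E\sum_{i=1}^k\Delta_i(y_{i-1},y_i)\le C_0M.\tag{12}$$

Fix $|z|\le H+1$ and $1\le t\le3H$. Consider the pairs $y,y'\in[z-t,z+t]$. Over these pairs, let $U_j$ be the supremum of the $j$th term of $\Delta_1$, and let $D_t$ be the supremum of $\Delta_1+|g_1|$.

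The law of $g_1^j$ has density at most $1/p$ with respect to that of $g_1$. So (4) and (1) give $\|U_j\|_{64}\le C\sqrt t$. The same bound holds for the supremum of $|g_1|$.

If $s=|j-z|-B\ge4t$, then $\mathbb P(U_j\ne0)\le Ce^{-cs^\theta}+o(1)$. Indeed, outside an event of this probability, Lemma 5 keeps all the relevant geodesics of $\omega_1$ at distance at least $Bw/2$ from the block, and (A7) says that replacing the block leaves their passage times unchanged. Conditioning the new sample multiplies the error in (A7) by at most $1/p$.

Only $O(t)$ indices $j$ have $s<4t$. Summing over $j$, with Hölder's inequality for the other indices, gives
$$\|D_t\|_{32}\le Ct^{3/2}.$$
Since $(D-A)^+\le D^8/A^7$ for $D,A>0$, we obtain $\|(D_t-ct^2)^+\|_4\le Ct^{-2}$ for any fixed $c>0$.

For $|y|\le H$ put
$$\xi_i(y)=\sup_{|y'|\le H}\big(\Delta_i(y,y')+|g_i(y,y')|-\tfrac12d(y'-y)\big)^+,$$
and put $\xi_i(y)=0$ for $|y|>H$. By (5), $d(s)\ge s^2/3$ for $|s|\le2H$. Splitting according to $t-1\le|y'-z|\le t$ and summing the bound just obtained gives $\|\sup_{|y-z|\le1}\xi_1(y)\|_4\le C$ for all $z$.

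Lemma 9(b), with $T=k$, yields
$$\langle\xi_i(y_{i-1})\rangle\le C(1+V)\le C'+\langle\bar d_i\rangle/2.$$
Therefore
$$\langle\Delta_i(y_{i-1},y_i)\rangle\le\langle\xi_i(y_{i-1})+\bar d_i/2+\bar g_i\rangle\le C'+\mathbb ES/k.$$
With (10), this proves (12). Fix $J\ge16(C_0+1)/\varepsilon$.

*Step 4: the gain from a track.* Among the $k$ columns, choose at least $M/(4L)$ disjoint groups of $L+2$ consecutive columns. This is possible for $L\ge4$ and large $M$. Denote by $I$ the set of the $L$ middle columns of a group.

A *track* is an event $G_{I,j}=\bigcap_{i\in I}G_{ij}$. Let $S^{I,j}$ be $S$ computed with $g_i^j$ in place of $g_i$ for all $i\in I$. Then $\mathbb ES^{I,j}=\mathbb E[S\mid G_{I,j}]$. Using the old minimiser shows that, for every $j$,
$$S^{I,j}-S\le\sum_{i\in I}(g_i^j-g_i)^+(y_{i-1},y_i).\tag{13}$$

Now delete the $L+2$ arrays of this group from the list $g_1,\dots,g_k$, and solve the same minimisation problem for the shortened list. Its value $\widehat S$ has the law of $S_{k-L-2}$. Let $\hat y$ be the height of its minimiser at the place of deletion. **The height $\hat y$ is independent of the deleted columns and of their replacement blocks.**

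As a function of $\hat y$, choose a set $\mathcal J$ of $J$ indices $j$ with $|j-\hat y|\le JB$. For $j\in\mathcal J$, reinsert the group, and cross it by moving from $\hat y$ to $j$, staying at $j$ for $L$ columns, and returning to $\hat y$. If $a,a'$ are the two end columns of the group, this gives
$$S^{I,j}\le\widehat S+g_a(\hat y,j)+\sum_{i\in I}g_i^j(j,j)+g_{a'}(j,\hat y)+2d(j-\hat y).$$
Condition on the shortened list and use (3), (5), (9) and (11):
$$\mathbb E\sum_{j\in\mathcal J}(S^{I,j}-S)\le J\big(C+J^2B^2-\varepsilon L/2\big)\le-J\varepsilon L/4,\tag{14}$$
where we fix $L$ large enough for the last inequality.

For each group, use (14) for $j\in\mathcal J$ and (13) for the other $j$. By (12),
$$\sum_{I,j}\big(\mathbb ES-\mathbb E[S\mid G_{I,j}]\big)\ge\frac M{4L}\cdot\frac{J\varepsilon L}4-C_0M\ge M.\tag{15}$$

*Step 5: conclusion.* The tracks are independent events, each of probability $p^L$. There are at most $3MH=3M^{8/5}$ of them; this count uses planarity. Let $\mathcal N$ be the number of tracks that occur. By (15), Cauchy–Schwarz and (10),
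$$p^LM\le-\operatorname{Cov}(S,\mathcal N)\le\|S\|_2\sqrt{3p^LM^{8/5}}\le Cp^{L/2}M^{17/20}.$$
Since $p\ge c$ and $L$ was fixed before $M$, this is false for large $M$. ∎

## 7. Proof of Theorem 1

Take $\varepsilon$ from Proposition 10 and $M$ from Proposition 11. Let $K$ be a large constant, chosen below.

For large $N$, choose $n\le N/K$ with $n^{-\alpha}\|Y_n\|\ge\frac12b(N/K)$. Then $n$ is a peak, and $n\to\infty$ as $N\to\infty$ by (2). Let $m\in[n/2,2n]$ be $\varepsilon$-fast. We have
$$b(10Mm)>2b(10m)\ge2b(n)\ge b(N/K).$$
Since $b$ is nondecreasing, $K/2\le N/m\le10KM$. By doubling, $q_N\le C_Kq$, where $q=q_m$.

Put $k=\lfloor N/m\rfloor-1$. Let $Y'$ be $Y(kme_1,Ne_1)$ computed after resampling $\omega$ outside $[km,N]\times\mathbb R$. It is independent of $g_1,\dots,g_k$. Since $m\le N-km<2m$, we have $\mathbb EY'\le Cq$ with $C$ independent of $K$. The triangle inequality and (A6) give
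$$Y_N\le q\sum_{i=1}^kg_i(0,0)+Y'+U,\qquad\mathbb E|U|=o(q).$$

Let $A$ be the event that $g_i(0,0)<0$ for all $i\le k$. Since $m$ is $\varepsilon$-fast, Cauchy–Schwarz gives $\mathbb P(A)\ge(c\varepsilon^2)^k$, which is bounded below because $k\le10KM$. Also
$$\mathbb E[Y_N\mid A]\le(-k\varepsilon+C+o(1))\,q\le-q,$$
once $K$ is fixed large enough. Thus, for all large $N$,
$$\mathbb EY_N^-\ge\mathbb P(A)\,q\ge cq_N.\tag{16}$$
Since $\mathbb EY_N\ge0$,
$$\sigma_N\ge\mathbb E(\mathbb EY_N-Y_N)^+\ge\mathbb EY_N^-\ge cq_N\ge c\|Y_N\|.$$
This proves Theorem 1. ∎

## 8. Proof of Corollary 2

We now know that $\sigma_n$, $\|Y_n\|$ and $q_n$ are comparable for all $n\ge1$. By (16), every large length is $\varepsilon$-fast for one fixed $\varepsilon>0$.

**Upper bounds.** The upper bound in part 1 is $\mathbb EY_n\le C\|Y_n\|$.

For part 2, put $R=tw_n$. We may assume that $t$ is large.

* If $R\le n$, apply Lemma 5.
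* If $n<R\le n^4$, apply Lemma 5 with parameter $n/w_n\ge cn^{1/5}\ge ct^{1/20}$.
* If $R>n^4$, use Lemma 3 with $m=R^{1/4}$. As in the proof of Lemma 6, $W_n>R$ forces $\Gamma\ge2m$.

In each case the probability is at most $Ce^{-ct^{\theta/20}}$.

**Detours.** Let
$$E_k=\sum_{i=1}^kX((i-1)me_1,ime_1)-X_{km}\ge0.$$
We claim that
$$\lim_{k\to\infty}\limsup_{m\to\infty}\mathbb P(E_k<q_m)=0.\tag{17}$$

The bound (8) did not use (7). It shows that $g(0,0)$ and $g(B,B)$ are within $\varepsilon/4$ in $L^1$ of independent copies $\phi_1,\phi_2$ of $\phi$. Since $\mathbb E\phi_1\ge0$, Jensen's inequality gives
$$\mathbb E\big(g(0,0)-g(B,B)\big)^+\ge\mathbb E\phi_2^--\varepsilon/2\ge\varepsilon/4.$$
Second moments are bounded, so $g(0,0)-g(B,B)\ge\varepsilon/8$ with probability at least $c$. Also, with probability at least $1/2$, changing height between $0$ and $B$ in one column costs at most $C$ more than staying at $0$.

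For a large fixed $L$, a group of $L+2$ columns therefore offers a detour at height $B$ saving at least $2$, with probability at least $c^L/4$. By Lemma 3(c), such a detour gives $E_k\ge2q-2(L+2)\Gamma$. Disjoint groups are independent, which proves (17).

**Lower bound in part 1.** By (17), for a large fixed $k$ and all large $m$,
$$k\,\mathbb EY_m\ge\mathbb EE_k\ge q_m/2.$$
For bounded $n$, use $\mathbb EY_n\ge\mathbb EY_{ln}/l$ with a large fixed integer $l$.

**Part 3.** Write $n=km$ and fix $\eta\in(0,1/2)$. By doubling, $\delta w_n\le w_{\eta m}$ if $\delta$ is small in terms of $k$ and $\eta$.

Suppose $W_n\le\delta w_n$. For $0<i<k$, let $z_i$ and $z_i'$ be the first points of the geodesic with abscissae $(i-\eta)m$ and $(i+\eta)m$. The triangle inequality and Lemma 3(b) give
$$E_k\le\sum_{i=1}^{k-1}\big[X(z_i,ime_1)+X(ime_1,z_i')-X(z_i,z_i')\big]+2k\Gamma.$$
Each bracket is at most $(3Z+1)q_{\eta m}$, where $Z$ is a translate of $Z_1$ at scale $\eta m$. Since $q_{\eta m}\le\eta^\alpha q_m$, Lemma 4(b) and Markov's inequality give
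$$\mathbb P(W_n\le\delta w_n)\le\mathbb P(E_k<q_m)+Ck\eta^\alpha+o(1).$$
Choose $k$ large by (17), then $\eta$ small, then $\delta$ small. ∎
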